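# Second-Order Initial-State Radiators for $e^+e^-\to\bar ff$ with Acollinearity and Energy Cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** The photonic initial-state radiators for $e^+e^-\to\bar ff$ with cuts on the acollinearity and energy of the fermions are derived completely through $O(\alpha^2)$, including the non-logarithmic terms. For the total cross-section, the new terms are single integrals over two functions given in closed form. For the forward-backward asymmetry, the one further contribution is an explicit double integral.

---

Initial-state radiation is the largest QED correction to $e^+e^-\to\bar ff+n\gamma$. Semi-analytical programs such as ZFITTER [1] describe it by radiators,

$$\sigma_B^{ini}(s)=\int dR\;\sigma_B^0(sR)\,\rho_B(R),\qquad R=s'/s,\qquad B=T,\ F\text{–}B. \tag{1}$$

Here $\rho_B$ includes the Born term $\delta(1-R)$. How much is known about it depends on the event selection.

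(i) With a cut on $s'$ alone, we write $\rho_0$ for the photonic part of $\rho_T$. It is known at first order [2] and completely at second order [3,4], and its dominant logarithms are known in higher orders [5]. For $\rho_{F-B}$, the first order [6] and the leading logarithms [7] are available.

(ii) With cuts $\xi\le\xi_{max}$ on the acollinearity and $E\ge E_{min}$ on both fermion energies, Christova, Jack and Riemann obtained the first-order radiators [8]. An acceptance cut was added in [9,10]. Higher orders have been included as leading logarithms [11] or by approximations. Jack traced differences of several per cent between programs at LEP2 energies to such an approximation [10].

Monte Carlo programs evaluate second-order terms numerically for arbitrary cuts [12,13]. To our knowledge, no analytical second-order radiator for case (ii) has gone beyond the leading logarithm.

In this article, $\rho_T$ and $\rho_{F-B}$ are obtained for case (ii) with all terms $\alpha^2L^2$, $\alpha^2L$ and $\alpha^2$, where $L=\ln(s/m_e^2)$. The beams are unpolarized, and there is no acceptance cut. Fermion loops and additional pairs are excluded. We neglect $m_f$ and terms that vanish for $m_e\to0$.

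Set $s=1$, $\hat\alpha=\alpha/2\pi$, $\ell=L-1$, $r=1-R$ and $\zeta_2=\pi^2/6$. Let $Q$ be the momentum of the fermion pair in the centre-of-mass system, and define

$$x_{1,2}=Q^0\pm|\mathbf Q|,\quad v_i=1-x_i,\quad \Delta=x_1-x_2,\quad \mu=v_1v_2,\quad g=v_1+v_2,\quad h=v_1x_2+v_2x_1. \tag{2}$$

Then $x_1x_2=R$, and $\mu$ is the invariant mass squared of the photons. A single photon has $x_1=1$, while several photons fill the range $\sqrt R\le x_1\le1$.

Let $c$ be the cosine of the angle between the fermion and the direction of $\mathbf Q$, measured in the rest system of the pair. The fermion energies are $E_\pm=(x_1+x_2\pm c\Delta)/4$. From $R=4E_+E_-\cos^2(\xi/2)$ one finds $\tan^2(\xi/2)=(1-c^2)\Delta^2/4R$. For any number of photons, the cuts therefore read $A_-\le|c|\le A_+$, with

$$A_+=\min\Big(1,\frac{x_1+x_2-2R_E}{\Delta}\Big),\qquad A_-=\sqrt{\max\Big(0,\,1-\frac{4R}{\Delta^2}\tan^2\frac{\xi_{max}}2\Big)} \tag{3}$$

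and $R_E=2E_{min}/\sqrt s$. At $x_1=1$, these are the parameters $A$ of the three regions in [8].

Write $[\varphi(A)]_\pm=\varphi(A_+)-\varphi(A_-)$ if $A_+>A_-$, and zero otherwise. Three weights, all functions of $(x_1,x_2)$, will occur:

$$F_T=\tfrac34\Big[A+\frac{A^3}3\Big]_\pm,\qquad F_L=\tfrac34\big[A-A^3\big]_\pm,\qquad F_{FB}=\Big[\max\Big(0,A^2-\frac{\Delta^2}{(x_1+x_2)^2}\Big)\Big]_\pm . \tag{4}$$

## Total Cross-Section

For a weight $F$, define

$$\rho[F]=F(1,R)\,\rho_0(R)+\hat\alpha^2\int_{\sqrt R}^1\frac{dx}{x}\,U_T(x,R/x)\,\big[F(x,R/x)-F(1,R)\big], \tag{5}$$

where $\rho_0$ is the photonic radiator without cuts of [3,4]. **Through $O(\alpha^2)$, the radiator with cuts is**

$$\begin{aligned}\rho_T(R)={}&\rho[F_T]+\frac{4R}{r}F_L(1,R)\Big\{\hat\alpha+2\hat\alpha^2\big[2\ell\ln(1-\sqrt R)+C_L\big]\Big\}\\&+\hat\alpha^2\int_{\sqrt R}^1dx\Big[\frac{(U_LF_L)(x,R/x)}{x}-\frac{16\,\ell R\,F_L(1,R)}{r(1-x)}\Big].\end{aligned} \tag{6}$$

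The functions in (5) and (6) do not depend on the cuts:

$$\begin{aligned}U_T={}&2\Phi_1(\Delta^2)\Phi_2(\Delta^2)-4\zeta_2P_1P_2+\frac{2\Delta}{\mu}\Big\{-\ell\big[6\Delta+(2-h)l_x\big]-\frac2g(2-2g+g^2)I_1+(2-h)I_4\\&-\frac1h\big[2(1+R^2)I_2+(1-R^2)(I_3+I_4)+2rl\big]-\Delta+2l_v-2Rl_x+\frac{2\mu}r(l_v+Rl)\Big\},\end{aligned} \tag{7}$$

$$\begin{aligned}U_L={}&\frac{4R}{\Delta}\Big\{\ell\Big[\frac{4\Delta}\mu+\frac{1+R}R\Delta+2l_x\Big]+\frac4gI_1+I_3-I_4+\frac1h\big[2(1+R^2)I_2+(\mu+rR)(I_3+I_4)+2rl\big]\\&+\Delta+2l_x-\Big(2+\frac hR\Big)l_v-\frac{2\mu}r(l_v+l)\Big\},\end{aligned} \tag{8}$$

$$C_L=\frac72\ell+\frac12+2\zeta_2+\frac12\ln R-\ln r+\frac{3R-1}{2r}\Big[\mathrm{Li}_2(R)-\zeta_2+\frac12\ln^2R\Big]. \tag{9}$$

The abbreviations are $l_v=\ln(v_2/v_1)$, $l_x=\ln(x_1/x_2)$, $l=l_v+l_x$ and

$$P_i=\frac{1+x_i^2}{v_i},\qquad \Phi_i(\kappa)=P_i\Big(L+\ln\frac{\kappa}{v_i^2}\Big)-\frac{2x_i}{v_i},\qquad \Psi(y)=2\mathrm{Li}_2(y)-2\zeta_2+\tfrac12\ln^2y, \tag{10}$$

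$$\begin{aligned}I_1&=\Psi(v_1/v_2),& I_3&=l_x\ln\mu+2\mathrm{Li}_2(x_1)-2\mathrm{Li}_2(x_2),\\ I_2&=\Psi\Big(\frac{v_1x_2}{v_2x_1}\Big)+l\ln R,\quad& I_4&=l\ln\frac{r^2}\mu+2\mathrm{Li}_2\Big(\frac{v_1x_2}r\Big)-2\mathrm{Li}_2\Big(\frac{v_2x_1}r\Big).\end{aligned} \tag{11}$$

Close to $R=1$ the cuts are inactive and $\rho_T=\rho_0$. An exponentiated form of $\rho_0$ may thus be inserted without any change to the new terms. Events with $x_1\approx x_2$ pass every acollinearity cut as long as $R>R_E^2$. They give a radiative return that has no first-order counterpart.

The next three sections derive (5)–(9).

## The Electron Current

We represent a four-vector by the matrix $p=p^0+\mathbf p\cdot\boldsymbol\sigma$, with adjugate $\tilde p$. The beam momenta are $p_i=e_ie_i^\dagger$, where $e_{1,2}$ are the unit column vectors. The total photon momentum $K$ and the pair momentum are

$$K=\begin{pmatrix}b&t^*\\t&a\end{pmatrix},\qquad Q=\begin{pmatrix}\bar b&-t^*\\-t&\bar a\end{pmatrix},\qquad \bar a=1-a,\quad\bar b=1-b. \tag{12}$$

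The entries of a single photon momentum $k_i$ are $a_i,b_i,t_i$. One has $a+b=g$ and

$$\kappa\equiv|t|^2=ab-\mu=(a-v_1)(v_2-a),\qquad \bar a\bar b=R+\kappa .$$

For one electron helicity, a massless tree diagram is a chain $e_2^\dagger\tilde\varepsilon_n(q/q^2)\cdots\tilde\varepsilon_1e_1$. The current $J$ is defined by writing the amplitude as $\mathrm{tr}(\tilde\varepsilon_VJ)$, with $V=\gamma^*,Z$. At Born level $J=e_1e_2^\dagger$. Current conservation reads

$$tJ_{12}=-\bar aJ_{11}-\bar bJ_{22}-t^*J_{21}. \tag{13}$$

It leaves six relevant structure functions, summed over photon helicities:

$$\begin{gathered}W_a=|J_{11}|^2,\quad W_b=|J_{22}|^2,\quad W_c=\mathrm{Re}\,J_{11}J_{22}^*,\quad W_0=|J_{21}|^2,\\ D_a=-\mathrm{Re}\,tJ_{11}J_{21}^*,\qquad D_b=-\mathrm{Re}\,tJ_{22}J_{21}^*.\end{gathered} \tag{14}$$

The trace $T=|J_{12}|^2+|J_{21}|^2-2W_c$ and the time component $Z=|\mathrm{tr}J|^2$ become

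$$T=2W_0+\frac{\bar a^2W_a+\bar b^2W_b+2RW_c-2\bar aD_a-2\bar bD_b}{\kappa},\qquad Z=W_a+W_b+2W_c. \tag{15}$$

In the rest system of the pair, $J=\mathbf j\cdot\boldsymbol\sigma$ and $T=2|\mathbf j|^2$. The fermion direction $\mathbf n$ is distributed as

$$\frac3{8\pi}\Big[\sigma_T^0\big(T-2|\mathbf j\cdot\mathbf n|^2\big)+\frac43\sigma^0_{F-B}\,\mathbf S\cdot\mathbf n\Big],\qquad \mathbf S=2i\,\mathbf j\times\mathbf j^*. \tag{16}$$

The cuts are even in $\mathbf n$, so the second term drops out of $\sigma_T$. The component of $\mathbf j$ along $\mathbf Q$ obeys $2|j_\parallel|^2=2RZ/\Delta^2$. Integrating the first term over the region (3) gives the weight

$$F_T\,T+F_L\,\frac{2RZ}{\Delta^2}. \tag{17}$$

Each photon contributes a measure $\hat\alpha\,da_i\,db_i\,d\phi_i/2\pi$, if a factor $\sqrt2$ is removed from its polarization. We choose

$$\tilde\varepsilon_+(k_i)=e_1\,(-t_i/b_i,\ 1),\qquad \tilde\varepsilon_-(k_i)=(1,\ -t_i/a_i)^T\,e_2^\dagger ,$$

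so that $e_2^\dagger\tilde\varepsilon_+=\tilde\varepsilon_-e_1=0$. For one photon this gives $J^+=Qe_1e_2^\dagger/t^*$ and $J^-=-e_1e_2^\dagger Q/t^*$. Hence $W_a=W_b=1$, the other four functions vanish, and $Z=2$. The $O(\hat\alpha)$ term of (6) follows.

The integral of $T$ at fixed $R$ is $\rho_0$. In the first term of (17) we add and subtract $F_T(1,R)$, as in the projection-to-Born method [14]. The difference $F_T-F_T(1,R)$ vanishes for fewer than two real photons. Near $x_1=1$ it is at most $O(\sqrt{v_1})$, while the two-photon density is $O(\ln^2v_1/v_1)$.

Only two hard photons with $\mu>0$ are therefore needed in addition to $\rho_0$. This gives (5), with $U_T$ the two-photon density of $T$ in $x_1,x_2$. The same argument applies to $F_{FB}$.

## Two Hard Photons

Let $\langle\cdot\rangle$ be the average over the photon direction in the rest system of $K$. The measure is

$$\hat\alpha^2\,da\,db\,d\mu\,\langle\cdot\rangle=\hat\alpha^2\,\Delta\,dx_1dx_2\,da\,\langle\cdot\rangle,\qquad v_1\le a\le v_2 .$$

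The helicity amplitudes are of a standard type [15]. Related averages with massless partons occur in the QCD corrections to vector bosons at large transverse momentum [16]. We need them with the electron mass as regulator, followed by one more integration.

Define

$$u=a-\mu,\quad w=b-\mu,\quad \lambda_a=\ln\frac{a^2}\mu,\quad \lambda_b=\ln\frac{b^2}\mu,\quad \Lambda=\frac{\lambda_a+\lambda_b}2,\quad G=\ln\frac\kappa\mu .$$

Then $u+w=h$, $a+w=r$ and $uw=\kappa+\mu R$.

For equal helicities, two diagrams survive. They sum to $J^{++}=Qe_1e_2^\dagger/(t_1^*t_2^*)$ and $J^{--}=e_1e_2^\dagger Q/(t_1^*t_2^*)$. For opposite helicities, three survive:

$$J^{+-}=q_1q_2^T-\frac{(p_1-K)\,\tilde\varepsilon_-(k_2)\,q_1\,e_2^\dagger}{u}-\frac{e_1\,q_2^T\,\tilde\varepsilon_+(k_1)\,(K-p_2)}{w},$$

with $q_1=(1-b_1,-t_1)^T/t_1^*$ and $q_2=(t_2,a_2-1)^T/t_2^*$. We remove the phase $t_1t_2/(t_1^*t_2^*)$ and use $\mu=ab_i+ba_i-2\,\mathrm{Re}\,tt_i^*$. This leaves

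$$J_{21}=-1,\quad J_{11}=\frac{X+t^*}w,\quad J_{22}=\frac{Y+t^*}u,\qquad X=\frac{b-rb_1}{t_1},\quad Y=\frac{a-ra_2}{t_2}. \tag{18}$$

In the rest system of $K$, the beams enclose an angle $\theta_0$ with $\sin^2(\theta_0/2)=\mu/ab$. For $\kappa\gg m_e^2$, the basic averages with massive propagators are

$$\Big\langle\frac1{a_1}\Big\rangle=\frac{L+\lambda_a}a,\quad \Big\langle\frac{b_1}{a_1}\Big\rangle=\frac{\mu(L+\lambda_a)+\kappa-\mu}{a^2},\quad \Big\langle\frac1{a_1b_1}\Big\rangle=\frac{2L}\mu,\quad \Big\langle\frac1{a_1b_2}\Big\rangle=\frac{2(L+G)}\kappa. \tag{19}$$

Two further relations are needed. The first is

$$2\,\mathrm{Re}\frac1{t_1t_2^*}=\frac{a_1b_2+a_2b_1-\mu}{a_1a_2b_1b_2},$$

which reduces $XY^*$ to (19) by partial fractions. For the second, write $bt_1/b_1=t+q$. Here $|q|^2=\mu b_2/b_1$, and both $b_1/b$ and $\arg q$ are uniformly distributed. The azimuthal average of $t/(t+q)$ is $\theta(b_1-\mu/a)$. Together these relations give

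$$\begin{gathered}\Big\langle\frac{\kappa}{a_1a_2b_1b_2}\Big\rangle=\frac{4L}\mu+\frac{4G}{ab},\qquad t\langle X\rangle=b\Lambda-\frac{r\kappa}a,\qquad \mathrm{Re}\langle XY^*\rangle=(1+R^2)G+r^2(1-\Lambda),\\ \langle|X|^2\rangle=\frac{b^2}\mu(L-\lambda_a)+\frac{u^2w^2}{a^2\mu}(L+\lambda_a)+\frac{r^2(\kappa-\mu)}{a^2}.\end{gathered} \tag{20}$$

The averages for $Y$ follow from $a\leftrightarrow b$.

Finite mass terms arise when a photon is collinear to a beam. For $k_1\parallel p_1$, the quasi-real electron formula [17] multiplies the one-photon tensor for the incoming momentum $zp_1$ by

$$\frac1{za_1}\Big[\frac{1+z^2}{1-z}-\frac{2zm_e^2}{a_1}\Big],\qquad z=\frac ua .$$

That tensor has $(W_a,W_b)=(z,1/z)$, and $\langle m_e^2/a_1^2\rangle=1/\mu$. The two beams together thus add $-(2/\mu)(u/a+b/w)$ to $W_a$.

Including the factor $1/2$ for identical photons, the averaged structure functions are

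$$\begin{aligned}W_a&=\frac\ell\mu\Big(2+\frac{u^2}{a^2}+\frac{b^2}{w^2}\Big)+\frac{2G}{ab}+\lambda_a\Big(\frac\mu{a^2}-\frac2a-\frac1w\Big)+\lambda_b\Big(\frac1w+\frac\mu{w^2}\Big)+\frac\kappa{a^2}-\frac{2\mu}{aw},\\ W_c&=\frac{(1+R^2)G+(\mu+rR)\Lambda+r}{uw}+1-\frac g{ab},\qquad W_0=1,\qquad D_a=\frac{b\Lambda}w-\frac\kappa a .\end{aligned} \tag{21}$$

$W_b$ and $D_b$ follow from $a\leftrightarrow b$.

The integration over $a$ from $v_1$ to $v_2$ requires only

$$\begin{gathered}\int da\Big\{\frac1a,\frac1u,\frac\mu{a^2},\frac{\mu R}{u^2}\Big\}=\{l_v,\,l,\,\Delta,\,\Delta\},\qquad \int da\,G\Big\{\frac1a,\frac1u\Big\}=\{I_1,I_2\},\\ \int da\,\lambda_a\Big\{\frac1a,\frac1u,\frac1w,\frac\mu{a^2},\frac{\mu R}{u^2}\Big\}=\{0,\ I_3,\ I_4,\ 2\Delta-gl_v,\ 2Rl_x-hl_v\}.\end{gathered} \tag{22}$$

The longitudinal density is $U_L=(2R/\Delta)\int da\,Z$. Inserting (21) and (22) gives (8).

For the trace, we insert (21) into (15) and use

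$$\frac{\bar au}a=R+\frac\kappa a,\qquad \frac{\bar ab}w=1-\frac\kappa w,\qquad \bar a^2+\bar b^2=x_1^2+x_2^2-2\kappa .$$

Up to terms that are odd under $a\leftrightarrow b$, one finds

$$\begin{aligned}T={}&\frac{d}{d\kappa}\big[\Phi_1(\kappa)\Phi_2(\kappa)\big]+\frac2\mu\Big\{\ell\Big[\frac{2R}a-\frac2u+\frac\kappa{a^2}+\frac\kappa{u^2}-2\Big]-G\Big[\frac{2-2g+g^2}{ab}+\frac{1+R^2}{uw}\Big]\\&+\lambda_a\Big[(2-h)\Big(\frac1a+\frac1w\Big)-\frac\mu{a^2}-\frac{\mu R}{u^2}-\frac{1-R^2}{uw}\Big]+\frac\mu{a^2}+\frac{Rg}{ab}-\frac r{uw}+\frac{2\mu}r\Big(\frac1a+\frac Rw\Big)\Big\}.\end{aligned} \tag{23}$$

By (22), the curly bracket integrates to the curly bracket in (7).

The first term of (23) is singular at $\kappa=0$. We split the region at $\kappa=\delta^2$, with $m_e\ll\delta\ll1$. Since $\Delta/\kappa=1/(a-v_1)+1/(v_2-a)$,

$$\Delta\int_{\kappa>\delta^2}da\,\frac{d(\Phi_1\Phi_2)}{d\kappa}=2\Phi_1(\Delta^2)\Phi_2(\Delta^2)-2\Phi_1(\delta^2)\Phi_2(\delta^2)-4\zeta_2P_1P_2. \tag{24}$$

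For $\kappa<\delta^2$ at fixed $\mu>0$, one photon is collinear to each beam, up to powers of $\delta$. The distribution is then a product of two quasi-real spectra,

$$\frac{d^2t_i}{\pi}\Big[\frac{P_i}{|t_i|^2+m_e^2v_i^2}-\frac{2x_iv_im_e^2}{(|t_i|^2+m_e^2v_i^2)^2}\Big].$$

At impact parameter $d\ll1/m_e$, their Fourier transforms are $\Phi_i(d_0^2/d^2)$, with $d_0=2e^{-\gamma_E}$. The constraint $|t_1+t_2|<\delta$ becomes an integral with the Bessel function $J_1$, and

$$\int_0^\infty dy\,J_1(y)\ln^n(y/d_0)=1,\ 0,\ 0\qquad\text{for }n=0,1,2 .$$

Each of the two assignments of $x_1,x_2$ to the beams therefore contributes $\Phi_1(\delta^2)\Phi_2(\delta^2)$. This cancels the dependence on $\delta$ in (24) and yields (7). The same region gives no contribution to $U_L$, because $Z$ has no pole in $\kappa$.

## Virtual and Soft Corrections

The longitudinal part still needs the region $v_1<\epsilon$, with $\epsilon\to0$. There the kinematics is that of one hard photon, with $a=ry$ and $b=r(1-y)$.

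We use the massive one-loop tensor of Kühn and Rodrigo [18], eqs. (18), (19) and (23), in which $a_{LL}=4RZ/r^2$. Virtual photons, together with real photons of energy below $\epsilon\sqrt s/2$, add the Born tensor times

$$2\hat\alpha\big[2\ell\ln\epsilon+\tfrac32(L+\ln R)-2+2\zeta_2\big]. \tag{25}$$

They also add $2\hat\alpha Z_1$ to $Z$, where

$$Z_1=E(a)-\ln R-\frac a{2\bar a}+\Big(\frac{ab}{2\bar a^2}-\frac a{\bar a}\Big)\ln\frac bR+(a\leftrightarrow b), \tag{26}$$

$$E(a)=\mathrm{Li}_2(-a/R)-\mathrm{Li}_2(-r/R)+\ln(R+a)\ln(a/R).$$

The small-angle mass terms of [18] vanish for this component.

The condition $v_1<\epsilon$ differs from their energy cut. It means $\mu<\epsilon r$, so the soft photon may have an energy up to $\epsilon/[2\sin^2(\theta'/2)]$, where $\theta'$ is the angle between the two photons.

Let $y'$ be the analogue of $y$ for the soft photon. Its eikonal density per logarithm of energy is $2\hat\alpha\,dy'/[y'(1-y')]$, and each end point integrates to $\ell$. The azimuthal average of $\ln\sin^2(\theta'/2)$ is $\ln[\max(y,y')(1-\min(y,y'))]$. The change of the cut thus adds

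$$2\hat\alpha\Big[-\ell\ln\big(y(1-y)\big)+\zeta_2-\tfrac12\ln^2\frac y{1-y}\Big].$$

Altogether, (25) is replaced by $2\hat\alpha[2\ell\ln\epsilon+C(y)]$, with

$$C(y)=\tfrac32(\ell+\ln R)-\tfrac12+3\zeta_2-\ell\ln\big(y(1-y)\big)-\tfrac12\ln^2\frac y{1-y}. \tag{27}$$

The Born value $Z=2$ does not depend on $y$, so only averages over $y$ are needed. We integrate $E$ by parts, using $E(r)=0$ and $E'(a)=\ln R/a+\ln(a/R)/(R+a)$. This gives

$$\int_0^1dy\,Z_1=2-2\ln(rR)+\frac{3R-1}r\Big[\mathrm{Li}_2(R)-\zeta_2+\tfrac12\ln^2R\Big].$$

Hence $\int_0^1dy\,(C+Z_1/2)$ equals $C_L$ of (9). Finally, $U_L=16\ell R/(rv_1)+O(\ln^2v_1)$ for $v_1\to0$. The terms in $\ln\epsilon$ cancel, and (6) is established.

## Forward-Backward Asymmetry

The first term of (16) is symmetric under the exchange of the beams and drops out of $\sigma_{F-B}$. The covariant form of $\sqrt R\,\mathbf S$ is the matrix $J\tilde QJ^\dagger-J^\dagger\tilde QJ$. By (13), its diagonal entries are $\Sigma_a$ and $-\Sigma_b$, with

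$$\Sigma_a=\bar b\,(T-2W_0)-2\bar aW_a+4D_a,\qquad \Sigma_b=\Sigma_a|_{a\leftrightarrow b}.$$

Let $\sinh\eta=\Delta/(2\sqrt R)$ define the rapidity of the pair, and let $\cos\Theta=(a-b)/\Delta$ be its direction. The components of $\mathbf S$ in the plane of $\mathbf Q$ and the beam are

$$S_\parallel=\frac{\Sigma_a-\Sigma_b}\Delta,\qquad S_\perp=\frac1{\sin\Theta}\Big[\frac{\Sigma_a+\Sigma_b}{2\sqrt R}-S_\parallel\cosh\eta\cos\Theta\Big]. \tag{28}$$

A fermion with azimuth $\phi$ about $\mathbf Q$ goes forward if $\cos\phi>-\varpi$, where

$$\varpi=\cot\Theta\,\frac{\sinh\eta+c\cosh\eta}{\sqrt{1-c^2}}.$$

Below, $\arcsin$ is set to $\pm\pi/2$ when its argument lies outside $[-1,1]$. After the integration over $\phi$, the components $S_\parallel$ and $S_\perp$ carry the weights $(2/\pi)\,c\arcsin\varpi$ and $(2/\pi)\sqrt{1-c^2}\cos(\arcsin\varpi)$. Their primitives in $c$ are

$$\begin{aligned}\mathcal V_\parallel(c)&=\frac{\cos\Theta}{\pi\nu^3}\big(\chi\cosh\eta-\sinh\eta\sin\Theta\cos\chi\big)-\frac{1-c^2}\pi\arcsin\varpi,\\ \mathcal V_\perp(c)&=\frac{\sin\Theta}{\pi\nu^3}\big(\chi+\sin\chi\cos\chi\big),\end{aligned} \tag{29}$$

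with

$$\nu^2=1+\cos^2\Theta\sinh^2\eta,\qquad \chi=\arcsin\frac{\nu^2c+\cos^2\Theta\sinh\eta\cosh\eta}{\sin\Theta}.$$

This is verified by differentiation, using $(1-c^2)(1-\varpi^2)=\cos^2\chi/\nu^2$ for $|\varpi|<1$.

Put $V_k=[\mathcal V_k(A)-\mathcal V_k(-A)]_\pm$. For $\sin\Theta\to0$, the weight $S_\parallel V_\parallel+S_\perp V_\perp$ tends to $TF_{FB}$. The difference

$$N=S_\parallel V_\parallel+S_\perp V_\perp-TF_{FB} \tag{30}$$

is linear in the structure functions and integrable at $\kappa=0$. It receives no contribution from the region $\kappa\sim m_e^2$.

Let $N_0$, $N_1$ and $N_2$ denote (30) for the one-photon Born tensor, for the one-loop functions (33) below, and for the two-photon functions (21). In each case $a=v_1+y\Delta$. For $N_0$ and $N_1$ take $x_1=1$, and for $N_2$ take $(x_1,x_2)=(x,R/x)$.

At fixed $y$, (21) gives $\Delta^2N_2\to4\ell rN_0/(1-x)$ for $x\to1$. The slicing of the previous section therefore applies again. **Through $O(\alpha^2)$,**

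$$\begin{aligned}\rho_{F-B}(R)=\rho[F_{FB}]+\int_0^1dy\,\Big\{&\hat\alpha\,rN_0+2\hat\alpha^2r\Big[N_1+N_0\big(2\ell\ln(1-\sqrt R)+C(y)\big)\Big]\\&+\hat\alpha^2\int_{\sqrt R}^1dx\Big[\frac{\Delta^2N_2}x-\frac{4\ell rN_0}{1-x}\Big]\Big\}.\end{aligned} \tag{31}$$

It remains to specify $N_1$. At finite angles, the mass and infrared regulators affect only the multiple of the Born tensor in (25). The rest can be taken from the massless one-loop amplitude of [19], whose subleading-colour part is the QED amplitude.

For helicities $(1^+,2^-,3^+,4^-,5^+)$, with 3 the photon, the tree amplitude is proportional to $\langle24\rangle^2/(\langle23\rangle\langle31\rangle\langle45\rangle)$. Set $s_{13}=-a$, $s_{23}=-b$ and $s_{45}=R$. By the Schouten identity and momentum conservation, the ratio of loop to tree is a quadratic polynomial in $\tau=\langle14\rangle\langle23\rangle/(\langle24\rangle\langle13\rangle)$. In units of $\hat\alpha$, and without the universal factor, its coefficients have real parts $f_k$ given by

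$$\begin{aligned}f_0+f_1\tau+f_2\tau^2={}&E(a)+(1-\tau)^2E(b)-\frac a{\bar a}\Big(2\tau-\tau^2+\frac{a\tau^2}{2\bar a}\Big)\ln\frac bR+\frac{a^2\tau^2}{2b\bar a}-a\tau(1-\tau)\frac{\ln R}r\\&-a(1-\tau)(a\tau+b)\frac{r+\ln R}{r^2}+\frac{a\tau+b}{2R}\Big[1-\frac{a\tau}b-2a(1-\tau)\Big].\end{aligned} \tag{32}$$

In the matrix notation, this amplitude is proportional to $(\psi_2,-\psi_1)\,\tilde QJ^+\psi$, where $\psi$ is the spinor of particle 4 and $\tau=-t\psi_1/(a\psi_2)$. The correction to the current is therefore

$$\delta J^+=\frac{\hat\alpha}{t^*}\,Q\begin{pmatrix}-tf_1/2a&f_0\\-t^2f_2/a^2&tf_1/2a\end{pmatrix}.$$

Its interference with the Born current gives, in units of $2\hat\alpha$,

$$W_b=f_0-\frac{\bar af_1}{2a},\qquad D_b=\frac{bf_1}4-\frac{\bar abf_2}{2a},\qquad W_c=\frac{\bar bf_1-2bf_2}{4a}+(a\leftrightarrow b),\qquad W_0=0. \tag{33}$$

The other photon helicity supplies $W_a$ and $D_a$ by $a\leftrightarrow b$. The imaginary parts of the loop coefficients do not enter (14).

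Without cuts, the weight reduces to

$$S_\parallel V_\parallel+S_\perp V_\perp=\frac{4R\,(\Sigma_a+\Sigma_b)}{[4R+(a-b)^2]^{3/2}}.$$

Equation (31) then also gives the complete second-order $\rho_{F-B}$ for case (i).

## Limiting Cases

The formulae satisfy the following analytical checks.

1. At first order, (6) is the radiator $H_T^{ini}(R,A)$ of [8]. The first order of (31) agrees with their $H^{ini}_{F-B}$ at $A=1$, and with its term linear in $A$ for small $A$.

2. The leading logarithm $U_T=2P_1P_2L^2+\dots$ is the structure-function result.

3. The pole term of (23) is computed from the wide-angle amplitudes, and the region $\kappa<\delta^2$ from collinear factorization. Their dependence on $\delta$ cancels, including the terms without $L$.

4. At $R=0$, (18) gives $T^{+-}=(|X|^2+|Y|^2)/\kappa$, the known expression for $e^+e^-\to3\gamma$ [20].

5. Inserting (33) into (15) reproduces (26) and the large-angle part of the trace, eq. (31) of [18]. This compares two independent one-loop calculations.

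6. For $r\to0$, photons are emitted independently and their $k_T^2$ add on average. The radiator weighted with $\kappa$ must then be
$$2r\hat\alpha\Big\{1+2\hat\alpha\big[2\ell(\ln r-1)+\tfrac32\ell-\tfrac12+2\zeta_2\big]\Big\}.$$
In this limit (21) gives $\kappa T=8\ell/\mu+8G/ab$. Together with (27) and $\int_0^{1/2}dv\,(1-2v)\Psi\big(v/(1-v)\big)=0$, this yields the required expression, including its constant.

## Conclusions

Equations (6) and (31) extend the initial-state radiators of [8] by one complete order in $\alpha$. The acollinearity selection is now described analytically to the same photonic order as the total cross-section with an $s'$ cut. The asymmetry is obtained to that order for both selections. All integrands are explicit and free of auxiliary cut-offs, and the radiators fit into the usual convolution (1).

Final-state radiation and the initial-final interference are not improved here and remain as in [8]. Pair corrections must be added separately. No numerical evaluation has been performed, so the size of the new terms for specific cuts remains to be determined.
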